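\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\adim}{adim}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\quat}[2]{\biggl(\frac{#1}{#2}\biggr)}
\newcommand{\defi}{\textsf}

\begin{document}

\title[Triangle groups of bounded arithmetic dimension]{A short proof of finiteness for triangle groups of bounded arithmetic dimension}
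\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The arithmetic dimension $r$ of a hyperbolic triangle group counts the real places of its invariant trace field $E$ that split its quaternion algebra. Nugent and Voight proved that each value of $r$ is attained by only finitely many triangle groups, and that these can be listed in $O(r^{14}\log^{21} r)$ bit operations. We give a short elementary proof. By estimating the norm of one algebraic integer, we show that $[E:\Q] \leq 60r$. Their theorem follows, with the running time reduced to $O(r^{2+\varepsilon})$.
\end{abstract}

\maketitle

Among the oldest examples of Fuchsian groups are those that come from tiling the hyperbolic plane by triangles. Call a triple $(a,b,c)$ with entries $a \leq b \leq c$ in $\Z_{\geq 2} \cup \{\infty\}$ \defi{hyperbolic} if
\[ \frac1a+\frac1b+\frac1c<1. \]
A hyperbolic triangle with angles $\pi/a,\pi/b,\pi/c$ then tiles the plane by repeated reflection in its sides. The products of an even number of these reflections form the \defi{triangle group} $\Delta(a,b,c) \leq \PSL_2(\R)$.

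Attached to this group are a totally real field $E$ and a quaternion algebra $A$ over $E$. Each real place of $E$ gives a Galois conjugate of the triangle, which is hyperbolic if $A$ splits there and spherical if not. The number of split real places is the \defi{arithmetic dimension} $\adim(a,b,c)$. For $r \in \Z_{\geq 1}$, write
\[ \calT(r)=\{(a,b,c) \text{ hyperbolic} : \adim(a,b,c)=r\}. \]

Takeuchi \cite{Takeuchi} proved that $\calT(1)$, which indexes the arithmetic triangle groups, has $85$ elements. Nugent--Voight \cite{NV} proved that every $\calT(r)$ is finite and can be computed in $O(r^{14}\log^{21} r)$ bit operations. They bound $a,b,c$ in terms of the $r$th prime not dividing $2abc$, and they bound that prime by explicit Chebyshev-type estimates; their algorithm also uses a formula for the order of a Galois group, proved by a case analysis. Two other routes to finiteness have since been found. McMullen \cite{McMullen} uses equidistribution of torsion points, together with the geometry of a moduli space of triangles, to show that the proportion of spherical conjugates stays away from $1$. Belolipetsky--Cosac--D\'oria--Teixeira Paula \cite{BCDT} prove a more general finiteness theorem for semi-arithmetic groups using the arithmetic Margulis lemma. (For the opposite problem, in which no conjugate is spherical, see Waterman--Maclachlan \cite{WM} and Calegari--Chen \cite{CC}.)

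In this article we prove the theorem of Nugent and Voight, with a better running time, using none of these tools.

\begin{thm*}
For every $r \geq 1$, the set $\calT(r)$ is finite. An explicit algorithm computes $\calT(r)$ from $r$ in $O(r^{2+\varepsilon})$ bit operations for every $\varepsilon>0$, and in particular in $O(r^{14}\log^{21} r)$ bit operations.
\end{thm*}

Both assertions come from the inequality
\[ [E:\Q] \leq 60\adim(a,b,c) \]
of Theorem \ref{thm:degree}, which is an explicit form of McMullen's gap for triangle groups. To prove it, we write $4=u+v+w$, where $u,v,w \in E$ are algebraic integers that are nonnegative at every ramified real place. At those places $\theta=uvw$ lies in $[0,64/27]$, so $\theta(\theta-1)(\theta-2)^2$ has absolute value less than $0.62$. But this algebraic integer is nonzero and its conjugates are bounded by an absolute constant, so a fixed proportion of the places must be split.

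Integer polynomials that are small on an interval of length less than $4$ are a classical device \cite{Fekete}, and Nikulin \cite{Nikulin,Nikulin2} used them to bound the degrees of ground fields of arithmetic reflection groups. The number $-u$ is the commutator parameter of the group. Its confinement to an interval at ramified places is used for arithmetic Kleinian groups by Gehring--Maclachlan--Martin--Reid \cite{GMMR} and Maclachlan--Martin \cite{MM}. What appears to be new here is the choice of $\theta$, which lets one interval and one quartic serve for all triples, compact or not.

Section 1 recalls which places split. The inequality is proved in section 2, finiteness in section 3, and the running time in section 4.

\section{Background and notation}

In this section, we fix notation and recall Takeuchi's description of $E$ and $A$. Let $(a,b,c)$ be a hyperbolic triple; note that $b,c \geq 3$. With the convention $1/\infty=0$, put
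\[ x=2\cos\frac{\pi}{a}, \qquad y=2\cos\frac{\pi}{b}, \qquad z=2\cos\frac{\pi}{c}, \]
so that $x \geq 0$ and $y,z>0$. Let $m$ be the least common multiple of the finite entries of the triple, with $m=1$ if there are none, and write $\zeta_n=\exp(2\pi\sqrt{-1}/n)$. The numbers $x,y,z$ are algebraic integers in $\Q(\zeta_{2m})$. For $k \in (\Z/2m\Z)^\times$, the automorphism $\sigma_k \colon \zeta_{2m} \mapsto \zeta_{2m}^k$ sends $2\cos(\pi/s)$ to $2\cos(k\pi/s)$ for $s=a,b,c$. In particular, all conjugates of $x,y,z$ lie in $[-2,2]$.

Let $\Gamma \leq \SL_2(\R)$ be the preimage of $\Delta(a,b,c)$, and let $\Gamma^{(2)}$ be the subgroup generated by squares. We use two standard facts \cite[\S\S 2--3]{Takeuchi}; see also \cite[\S\S 2, 5]{ClarkVoight}. First, $\Gamma$ is generated by $-1$ and two nonscalar matrices $g,h$ with
\[ \Tr g=y, \qquad \Tr h=z, \qquad \Tr gh=-x. \]
Second, the traces of $\Gamma^{(2)}$ generate the \defi{invariant trace field}
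\begin{equation} \label{eqn:E}
E=\Q(x^2,y^2,z^2,xyz),
\end{equation}
and the $E$-span $A$ of $\Gamma^{(2)}$ in $\M_2(\R)$ is a quaternion algebra over $E$.

\begin{defn}
A real place $\sigma \colon E \hookrightarrow \R$ is \defi{split} if $A \otimes_{E,\sigma} \R \simeq \M_2(\R)$, and \defi{ramified} otherwise. We write $\adim(a,b,c)$ for the number of split real places.
\end{defn}

Splitting is governed by the element
\begin{equation} \label{eqn:beta}
\beta=x^2+y^2+z^2+xyz-4 \in E.
\end{equation}
If $(X,Y,Z)=(2\cos P,2\cos Q,2\cos R)$, the addition formulas give
\begin{equation} \label{eqn:factor}
X^2+Y^2+Z^2+XYZ-4=4\bigl(\cos R+\cos(P+Q)\bigr)\bigl(\cos R+\cos(P-Q)\bigr).
\end{equation}
For $(P,Q,R)=(\pi/a,\pi/b,\pi/c)$ we have $|P \pm Q|<\pi-R$, so both factors are positive. Hence $\beta>0$.

The following criterion goes back to Takeuchi and is also the starting point of \cite{NV}. We include a proof for completeness.

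\begin{lem} \label{lem:split}
A real place $\sigma$ of $E$ is split if and only if $\sigma(\beta)>0$.
\end{lem}

\begin{proof}
The algebra $A$ contains $yg=g^2+1$ and $zh=h^2+1$, so it contains the trace zero elements
\[ i=z(2h-z), \qquad j=yz(gh-hg). \]
From $h^2=zh-1$ we get $i^2=z^2(z^2-4)$ and $hj+jh=zj$, and the latter gives $ij=-ji$. Fricke's trace identity reads $\Tr(ghg^{-1}h^{-1})=x^2+y^2+z^2+xyz-2$, so
\[ j^2=-\det j=-y^2z^2\det(ghg^{-1}h^{-1}-1)=y^2z^2\beta. \]
If $c<\infty$, it follows that
\[ A \simeq \quat{z^2(z^2-4),\ y^2z^2\beta}{E}. \]
Here $z^2(z^2-4)$ is totally negative and $y^2z^2$ is totally positive, which gives the criterion. If $c=\infty$, then $i$ is a nonzero nilpotent, so every place is split; and $\beta=(x+y)^2$ is totally positive.
\end{proof}

\section{Degree}

In this section, we prove the inequality on which the rest of the paper depends.

\begin{thm} \label{thm:degree}
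Every hyperbolic triple satisfies $[E:\Q] \leq 60\adim(a,b,c)$.
\end{thm}

We need one fact from calculus.

\begin{lem} \label{lem:quartic}
The polynomial $f(t)=t(t-1)(t-2)^2$ satisfies $|f(t)|<0.62$ for $0 \leq t \leq 64/27$.
\end{lem}

\begin{proof}
We have $f'(t)=(t-2)(4t^2-7t+2)$. The values at the endpoints and critical points are $f(0)=f(2)=0$ and
\[ f\bigl(\tfrac{7-\sqrt{17}}{8}\bigr)=-0.6196\ldots, \qquad f\bigl(\tfrac{7+\sqrt{17}}{8}\bigr)=0.2017\ldots, \qquad f\bigl(\tfrac{64}{27}\bigr)=0.4455\ldots. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:degree}}]
Let $d=[E:\Q]$ and $r=\adim(a,b,c)$. Consider the algebraic integers
\[ u=-\beta, \qquad v=x^2+y^2+xyz, \qquad w=z^2, \qquad \theta=uvw \]
of $E$. By \eqref{eqn:beta}, we have $u+v+w=4$. Since $u<0$ and $v,w>0$, we have $\theta<0$, and therefore $f(\theta) \neq 0$.

Let $\sigma$ be a real place of $E$. The conjugates of $x,y,z$ lie in $[-2,2]$, and for $X,Y,Z$ in this interval we have $X^2+Y^2+XYZ \geq (|X|-|Y|)^2$. Hence
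\[ 0 \leq \sigma(v) \leq 16, \qquad 0 \leq \sigma(w) \leq 4, \qquad \sigma(u) \geq -16. \]
We now apply Lemma \ref{lem:split}. If $\sigma$ is split, then $\sigma(u)<0$, so $-1024 \leq \sigma(\theta) \leq 0$ and $|\sigma(f(\theta))| \leq 1026^4$. If $\sigma$ is ramified, then $\sigma(u),\sigma(v),\sigma(w)$ are nonnegative numbers with sum $4$. The inequality of arithmetic and geometric means gives
\[ 0 \leq \sigma(\theta) \leq (4/3)^3=64/27, \]
so $|\sigma(f(\theta))|<0.62$ by Lemma \ref{lem:quartic}.

Since $f(\theta)$ is a nonzero algebraic integer,
\[ 1 \leq \bigl|\Nm_{E/\Q} f(\theta)\bigr| \leq 1026^{4r}\,(0.62)^{d-r}. \]
As $4\log 1026/\log(1/0.62)=58.01\ldots$, we conclude that $d-r \leq 59r$.
\end{proof}

\begin{rmk}
For the triple $(2,3,11)$ we have $\theta=z^2(3-z^2)$, with conjugates approximately
\[ -2.513, \quad 0.236, \quad 0.479, \quad 1.594, \quad 2.204. \]
Here $d=5$ and $r=1$. So the constant $60$, which we have not tried to optimize, cannot be replaced by anything less than $5$.
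\end{rmk}

\section{Finiteness}

We now turn the bound on the degree into a bound on the triple. Put
\[ M(r)=480r\bigl(11+\lceil \log_2 r \rceil\bigr). \]

\begin{thm} \label{thm:finite}
If $\adim(a,b,c) \leq r$, then $\varphi(m) \leq 480r$ and $m \leq M(r)$. In particular, $\calT(r)$ is finite.
\end{thm}

\begin{proof}
The field $\Q(\zeta_m)$ is generated by the $\zeta_s$, where $s$ runs over the finite entries of the triple. Each $\zeta_s$ has degree at most $2$ over $E$, because $\zeta_s+\zeta_s^{-1}$ is one of $x^2-2$, $y^2-2$, $z^2-2$. By Theorem \ref{thm:degree},
\[ \varphi(m) \leq 8[E:\Q] \leq 480r. \]
Suppose that $m$ has $\omega$ distinct prime factors. Then $\varphi(m) \geq 2^{\omega-1}$, so
\[ \frac{m}{\varphi(m)}=\prod_{p \mid m}\frac{p}{p-1} \leq \prod_{n=1}^{\omega}\frac{n+1}{n}=\omega+1 \leq 2+\log_2\varphi(m) \leq 11+\log_2 r. \]
Thus $m \leq M(r)$. Every finite entry of the triple divides $m$, so there are only finitely many such triples.
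\end{proof}

\section{Algorithm}

The bound $M(r)$ is small enough for an exhaustive search. We first compute the arithmetic dimension of one triple in integer arithmetic. The sign test used here is a variant of the one in \cite{Takeuchi} and \cite[\S 3]{NV}.

\begin{prop} \label{prop:adim}
The arithmetic dimension of a hyperbolic triple can be computed in $O(m\log^2 (2m))$ bit operations.
\end{prop}

\begin{proof}
Let $H$ be the group of $k \in (\Z/2m\Z)^\times$ such that $\sigma_k$ fixes $E$ pointwise. Each real place of $E$ is the restriction of exactly $\#H$ of the $\sigma_k$, so Lemma \ref{lem:split} gives
\begin{equation} \label{eqn:count}
\adim(a,b,c)=\frac{\#\{k \in (\Z/2m\Z)^\times : \sigma_k(\beta)>0\}}{\#H}.
\end{equation}
We find the numerator and the denominator by testing each $k$.

For $n \in \Z$, let $\|n\| \in [0,m]$ be the distance from $n$ to $2m\Z$. For $s=a,b,c$, put $n_s=\|km/s\|$, so that $\cos(k\pi/s)=\cos(n_s\pi/m)$. If $n,n' \in [0,m]$, then $\cos(n\pi/m)+\cos(n'\pi/m)$ has the same sign as $m-n-n'$. So by \eqref{eqn:factor}, we have $\sigma_k(\beta)>0$ if and only if
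\begin{equation} \label{eqn:test1}
\bigl(m-n_c-\|n_a+n_b\|\bigr)\bigl(m-n_c-\|n_a-n_b\|\bigr)>0.
\end{equation}

If $\sigma_k$ fixes $x^2,y^2,z^2$, then $\sigma_k(xyz)=\pm xyz$. Since $xyz \geq 0$, such an automorphism fixes $xyz$ exactly when $\sigma_k(xyz) \geq 0$. So by \eqref{eqn:E}, we have $k \in H$ if and only if
\begin{equation} \label{eqn:test2}
\begin{gathered}
n_s \in \{m/s,\ m-m/s\} \text{ for $s=a,b,c$, and} \\
(m-2n_a)(m-2n_b)(m-2n_c) \geq 0.
\end{gathered}
\end{equation}
For each $k$ with $1 \leq k<2m$, computing $\gcd(k,2m)$ and checking \eqref{eqn:test1} and \eqref{eqn:test2} takes $O(\log^2(2m))$ bit operations. The result follows from \eqref{eqn:count}.
\end{proof}

The next theorem, together with Theorem \ref{thm:finite}, proves the theorem of the introduction.

\begin{thm} \label{thm:alg}
The following algorithm outputs $\calT(r)$. For every $\varepsilon>0$, it uses $O(r^{2+\varepsilon})$ bit operations.
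\end{thm}

\noindent\textbf{Algorithm.} Given $r \in \Z_{\geq 1}$, do the following for $m=1,\dots,M(r)$.
\begin{enumerate}
\item By trial division, form the set $D$ consisting of $\infty$ and the divisors $s \geq 2$ of $m$.
\item List the triples $a \leq b \leq c$ from $D$ that satisfy $m/a+m/b+m/c<m$ and whose finite entries have least common multiple $m$.
\item For each of them, compute $\adim(a,b,c)$ by Proposition \ref{prop:adim}, and output the triple if the result is $r$.
\end{enumerate}

\begin{proof}[Proof of Theorem \textup{\ref{thm:alg}}]
Every hyperbolic triple with $m \leq M(r)$ is examined exactly once, so the output is $\calT(r)$ by Theorem \ref{thm:finite}. The set $D$ has $\tau(m)$ elements, where $\tau$ is the divisor function. The total cost is therefore
\[ O\Biggl(\,\sum_{m \leq M(r)} \tau(m)^3\, m\log^2(2m)\Biggr). \]
We have $\tau(m)=O(m^{\delta})$ for every $\delta>0$ \cite[Theorem 315]{HW}, and $M(r)=O(r\log(2r))$. So the cost is $O(r^{2+\varepsilon})$.
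\end{proof}

\begin{rmk}
The growth of $\#\calT(r)$ is left open in \cite[\S 6]{NV}. The bounds above determine its exponent on average. For $2 \leq a \leq 2r$, the triple $(a,\infty,\infty)$ has arithmetic dimension at most $\varphi(2a)/2 \leq r$. Hence
\[ 2r-1 \leq \sum_{n \leq r}\#\calT(n) \leq \sum_{m \leq M(r)}\tau(m)^3=O(r^{1+\varepsilon}), \]
and the number of triples of arithmetic dimension at most $r$ is $r^{1+o(1)}$.
\end{rmk}

\end{document}
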